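# The geodesic Weyl star product from the Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereziński, Latosiński and Siemssen found an integral formula for the star product of the balanced geodesic Weyl quantization on a pseudo-Riemannian manifold. They expanded it to order $\hbar^4$ using Synge's world function and computer algebra. We give a short proof of the integral formula, the expansion to all orders, and every coefficient through $\hbar^4$. Each step can be checked by hand.

## 1. Introduction

**Previous results.** Fulling [F] studied midpoint quantizations weighted by the Van Vleck–Morette determinant. Karasev and Osborn [KO] gave an exact product formula for unitary midpoint quantization and expanded it to order $\hbar^2$. The theorem proved here is due to Dereziński, Latosiński and Siemssen [DLS, §§3.8–3.9]. Andersson, Moser, Oancea, Paganini and Schmid [AMOPS] extended it to vector bundles and semiclassical symbol classes, with coefficients through $\hbar^3$. We do not treat that extension.

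The only fourth-order derivation we know is [DLS, §4]. It takes ten coincidence limits of the world function from the package xAct, expands the Van Vleck determinant by Avramidi's method, and expands four vectors to degree five. To obtain the amplitude $\Lambda$, it then differentiates quintic polynomials to form a $2d\times2d$ Jacobian and multiplies by four further determinants.

**What is new.** The integral formula is a change of variables, here as in [DLS]. The substance of the theorem is its expansion, which we simplify in three ways.

1. We show that $\log\Lambda$ is a signed sum over the sides of a geodesic triangle plus a single trace, up to fifth-order terms (Lemma 2). The unknown determinants cancel, so only cubic terms are ever differentiated. This is the main new step.
2. All curvature coefficients come from one power series solution of the Jacobi equation. A four-row table replaces the bitensor calculus and the computer algebra.
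3. After rescaling, the star product is smooth at $\hbar=0$. The expansion, which is derived formally in [DLS], is therefore Taylor's theorem and comes with a remainder estimate.

The rescaling is the idea behind Connes' tangent groupoid [C]. The radial frame in §4 goes back to Cartan. The double exponential in Lemma 1 was expanded by Gavrilov [G] (see also [P]), and we rederive the part we need. Beyond calculus and Fourier analysis, we use only the Jacobi equation, the standard curvature identities, and Liouville's theorem.

## 2. The theorem

### Quantization

Let $(M,g)$ be pseudo-Riemannian of dimension $d$. Write $z+v=\exp_zv$, and let $\tau_v$ be parallel transport along this geodesic. Measures on $M$, $T_zM$ and $T_z^*M$ are those induced by $g$, so $\tau_v$ preserves the fibre measures. We identify half-densities with functions using $|g|^{1/4}$.

The Van Vleck–Morette determinant is defined by $d\xi=\Delta(x,y)\,dy$ for $y=x+\xi$. By Liouville's theorem the geodesic flow preserves $dx\,d\xi$. Flowing for time $\frac12$ gives
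$$\Delta(x,y)\,dx\,dy=2^d\,dz\,dw,\qquad x=z-w,\quad y=z+w.\tag{1}$$
In particular $\Delta$ is symmetric.

Let $\chi$ be a cutoff equal to $1$ near the diagonal. The balanced geodesic Weyl quantization has kernel
$$\operatorname{Op}(a)(x,y)=\chi(x,y)\,\Delta(x,y)^{1/2}\int a(z,p)\,e^{-2iw\cdot p/\hbar}\frac{dp}{(2\pi\hbar)^d}.\tag{2}$$
If $C$ is the kernel of $\operatorname{Op}(a)\operatorname{Op}(b)$, the star product is its symbol:
$$(a\star b)(z,p)=2^d\int(\Delta^{-1/2}C)(z-w,z+w)\,e^{2iw\cdot p/\hbar}\,dw.\tag{3}$$
Thus $\operatorname{Op}(a\star b)$ has kernel $C$ wherever $\chi=1$. As usual, $a\in S^m$ means $|\partial_z^\alpha\partial_p^\beta a|\le C_{\alpha\beta}\langle p\rangle^{m-|\beta|}$, locally in $z$.

### Triangles

Consider a geodesic triangle with vertices $x=z-w$, $y=z+w$ and $\tilde z=z+\tilde w$. Let $z_1=z+v_1$ and $z_2=z+v_2$ be the midpoints of $x\tilde z$ and $\tilde zy$. Define $u_1,u_2\in T_zM$ by
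$$x=z_1-\tau_{v_1}u_2,\qquad y=z_2-\tau_{v_2}u_1,\qquad \tilde z=z_1+\tau_{v_1}u_2=z_2+\tau_{v_2}u_1.\tag{4}$$
To first order $v_i=u_i$, $w=u_2-u_1$ and $\tilde w=u_1+u_2$. Hence $z$ and $u=(u_1,u_2)$ are coordinates on small triangles. Put
$$\rho=w+u_1-u_2,\qquad \kappa=\chi(x,\tilde z)\chi(\tilde z,y),$$
$$\mathcal J=2^{-d}\left|\frac{\partial(w,\tilde w)}{\partial(u_1,u_2)}\right|,\qquad
\Lambda=\mathcal J\,\frac{\Delta(x,\tilde z)^{1/2}\Delta(\tilde z,y)^{1/2}}{\Delta(x,y)^{1/2}\Delta(z,\tilde z)}.$$

On a general $M$ we take $\operatorname{supp}\chi$ so thin that $\operatorname{supp}\kappa$ lies in the coordinate domain and is compact over compact sets of $z$. We also treat the *global case*, in which [DLS] write their formula. There $\chi=1$, each $\exp_x:T_xM\to M$ is a diffeomorphism, and $(z,u)$ are coordinates on all triangles.

### Curvature notation

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $T_{;X}=\nabla_XT$ and $T_{;XY}=\nabla^2_{Y,X}T$. With all tensors evaluated at $z$, set
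$$\Omega=R(u_1,u_2),\qquad \Omega_X=R_{;X}(u_1,u_2),\qquad \Omega_{XY}=R_{;XY}(u_1,u_2),$$
$$[XYZ]=R(\Omega X,Y)Z,\qquad K_{XY}=R(\,\cdot\,,X)Y,\qquad r_{XY}=\operatorname{tr}K_{XY}=\operatorname{Ric}(X,Y).$$
In these symbols the digits $1,2$ stand for $u_1,u_2$. An asterisk exchanges $u_1$ and $u_2$, so $\Omega^*=-\Omega$. We write $f^{(n)}$ for the Taylor term of degree $n$ in $u$, and $O_n$ for a smooth function that is $O(|u|^n)$.

**Theorem.** *Let $a,b\in S^m$ for some $m$, and put*
$$A=\Lambda\;a\bigl(z_1,\tau_{v_1}(p+p_1)\bigr)\,b\bigl(z_2,\tau_{v_2}(p+p_2)\bigr).$$

**(a)** *As an oscillatory integral,*
$$(a\star b)(z,p)=\int\kappa A\,e^{2i\rho\cdot p/\hbar}\,e^{2i(u_1\cdot p_2-u_2\cdot p_1)/\hbar}\,\frac{du_1\,du_2\,dp_1\,dp_2}{(\pi\hbar)^{2d}}.\tag{5}$$

**(b)** *The function $a\star b$ of $(\hbar,z,p)$ extends smoothly to $\hbar=0$. Its Taylor series in $\hbar$ is independent of $\chi$ and is given by*
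$$a\star b\sim\exp\Bigl(\tfrac{i\hbar}2(\partial_{u_1}\!\cdot\partial_{p_2}-\partial_{u_2}\!\cdot\partial_{p_1})\Bigr)\bigl(A\,e^{2i\rho\cdot p/\hbar}\bigr)\Big|_{u=0,\;p_1=p_2=0}.\tag{6}$$
*In particular, the remainder after order $\hbar^N$ is $O(\hbar^{N+1})$ in $C^\infty(T^*M)$.*

**(c)** *We have $v_2=v_1^*$ and $\rho=\theta^*-\theta$, with*
$$v_1=u_1+\tfrac12\Omega u_2+\tfrac1{24}\bigl(2\Omega_1u_1+2\Omega_2u_2+5\Omega_1u_2+\Omega_2u_1\bigr)+O_5,\tag{7}$$
$$\begin{aligned}\theta={}&\tfrac16\Omega u_2+\tfrac1{12}(\Omega_1u_1+\Omega_2u_2)+\tfrac1{120}\bigl(3\Omega_{22}u_2+\Omega_{11}u_2+7\Omega_{12}u_1\bigr)\\&+\tfrac1{360}\bigl(7[222]+7[211]+11[121]+44[112]\bigr)+O_6.\end{aligned}\tag{8}$$
*With $Q(q)=\frac1{120}r_{qq;qq}+\frac7{180}\operatorname{tr}K_{qq}^2$,*
$$\begin{aligned}\log\Lambda={}&\tfrac13r_{12}+\tfrac16(r_{11;2}+r_{22;1})+\tfrac1{12}(r_{11;22}+r_{22;11})+\tfrac1{18}\operatorname{Ric}\bigl(u_2-u_1,\Omega(u_1+u_2)\bigr)\\&+Q(u_1)+Q(u_2)-Q(u_2-u_1)+\tfrac14\operatorname{tr}(K_{12}K_{21})+O_5.\end{aligned}\tag{9}$$
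*These formulas determine (6) through $\hbar^4$. The coefficients are listed in §6.*

*In the global case, (a) holds for all $a,b\in L^2(T^*M)$ in the Plancherel sense. Parts (b) and (c) hold there for polynomial symbols and for symbols whose fibrewise Fourier transforms lie in $C_c^\infty(TM)$.*

The statement in [DLS] specifies no symbol class. Without a cutoff, some restriction at infinity is needed for the operators to be composable.

## 3. Proof of (a) and (b)

**The integral.** First let $a,b$ have compact support in $p$, locally uniformly in $z$, so that all integrals converge absolutely. Insert into (3)
$$C(x,y)=\int\operatorname{Op}(a)(x,\tilde z)\operatorname{Op}(b)(\tilde z,y)\,\frac{d\tilde w}{\Delta(z,\tilde z)}.$$
Express the two kernels by (2), writing their momenta as $\tau_{v_i}(p+p_i)$. By (4), the total phase is $2/\hbar$ times
$$w\cdot p-u_2\cdot(p+p_1)+u_1\cdot(p+p_2)=\rho\cdot p+u_1\cdot p_2-u_2\cdot p_1 .$$
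The substitution $dw\,d\tilde w=2^d\mathcal J\,du$ now gives (5).

**Smoothness in $\hbar$.** Let $a,b\in S^m$, where we may take $m\ge0$. Keep $(z,p)$ in a compact set and use a local orthonormal frame. Put $P=(p_1,p_2)$ and $\sigma=2(u_1\cdot p_2-u_2\cdot p_1)$. Replacing $u$ by $\hbar u$ turns the right side of (5) into
$$\pi^{-2d}\int e^{i\sigma}F_\hbar\,du\,dP,\qquad F_\hbar=(\kappa A)(\hbar u,P)\,e^{2ip\cdot\rho(\hbar u)/\hbar}.\tag{10}$$

All derivatives of $\kappa A$ are $O(\langle P\rangle^{2m})$. We may cut off $\rho$ away from $\operatorname{supp}\kappa$, so that it has compact support in $u$. Then
$$\rho(\hbar u)/\hbar=\int_0^1\rho'(t\hbar u)u\,dt$$
is smooth for $0\le\hbar\le1$, and its $u$-derivatives of positive order are bounded. Therefore any derivative $\partial^k$ of order $k$ in $(\hbar,z,p)$ satisfies
$$|\partial^k\partial_{u,P}^\alpha F_\hbar|\le C_{k\alpha}\langle u\rangle^{2k}\langle P\rangle^{2m}.$$
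The exponents do not depend on $\alpha$. Integrate by parts repeatedly using
$$e^{i\sigma}=(1+|u|^2+|P|^2)^{-1}\bigl(1-\tfrac14\partial_u^2-\tfrac14\partial_P^2\bigr)e^{i\sigma}.$$
This makes (10), together with any finite number of its derivatives, converge absolutely and uniformly. Hence (10) is smooth up to $\hbar=0$.

**General symbols.** Cut off $a,b$ smoothly at $|p|\sim1/\varepsilon$. The resulting symbols $a_\varepsilon,b_\varepsilon$ are bounded in $S^m$, so (10) converges as $\varepsilon\to0$ by dominated convergence. For a test function $f$, integration by parts shows that $\operatorname{Op}(b_\varepsilon)f$ and $\operatorname{Op}(a_\varepsilon)^*f$ converge uniformly, with supports in a fixed compact set. So the composed kernels, and their symbols (3), converge as distributions. This proves (a).

**The Taylor series.** Each $\partial_\hbar^kF_\hbar|_{\hbar=0}$ is a polynomial in $u$, and Fourier inversion gives
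$$\pi^{-2d}\int e^{i\sigma}u_1^\alpha u_2^\beta f(P)\,du\,dP=\bigl(\tfrac i2\partial_{p_2}\bigr)^\alpha\bigl(-\tfrac i2\partial_{p_1}\bigr)^\beta f(0).\tag{11}$$
After undoing the rescaling, this is exactly the action of the operator in (6) on a monomial. This proves (b).

**The global case.** By (1) and Plancherel's theorem,
$$\|\operatorname{Op}(a)\|_{\rm HS}^2=(2\pi\hbar)^{-d}\|a\|_{L^2}^2 .$$
So for $a,b\in L^2$ the function $\int|\operatorname{Op}(a)(x,\tilde z)\operatorname{Op}(b)(\tilde z,y)|\,d\tilde z$ is square integrable in $(x,y)$. The computation of the first paragraph then applies unchanged. The $p_i$-integrals are Fourier–Plancherel transforms, and the $u$-integral is the $L^2$-limit of the integrals over $|w|\le N$, for any auxiliary norm.

For the other two classes of symbols, inserting a thin cutoff changes neither kernel once $\hbar$ is small. Thus (b) follows from the case already proved.

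## 4. The triangle: proof of (7) and (8)

### Geodesics in the radial frame

Use normal coordinates $q\in T_zM$, and identify $T_{z+q}M$ with $T_zM$ by $\tau_q$. In this frame the differential of $\exp_z$ is a matrix $S_q$, the connection is $d+\omega$, and the curvature is $R^q=R+R_{;q}+\frac12R_{;qq}+\cdots$.

On the surface $(s,\varepsilon)\mapsto s(q+\varepsilon\eta)$ we have $\omega(\partial_s)=0$, so $R(\partial_s,\partial_\varepsilon)=\partial_s\,\omega(\partial_\varepsilon)$. At $\varepsilon=0$, the field $\partial_\varepsilon$ is the Jacobi field $J(s)=sS_{sq}\eta$. Hence
$$J''=-R^{sq}(J,q)q,\qquad \omega_q(\eta)=\int_0^1R^{sq}(q,J(s))\,ds .$$
Write $K,K',K''$ for $R(\cdot,q)q$, $R_{;q}(\cdot,q)q$, $R_{;qq}(\cdot,q)q$. Comparing powers of $s$ in the Jacobi equation gives
$$S_q=1-\tfrac16K-\tfrac1{12}K'-\tfrac1{40}K''+\tfrac1{120}K^2+O(|q|^5).\tag{12}$$

A geodesic with position $q$ and velocity $\xi$ in this frame satisfies $\dot q=S_q^{-1}\xi$ and $\dot\xi=-\omega_q(S_q^{-1}\xi)\xi$. For $\eta=S_q^{-1}\xi$ we have $J(s)=s\xi+\frac16(s-s^3)K\xi+O(|q|^3|\xi|)$. So, through degree five in $(q,\xi)$,
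$$\begin{aligned}\dot q&=\xi+\bigl(\tfrac16R+\tfrac1{12}R_{;q}+\tfrac1{40}R_{;qq}\bigr)(\xi,q)\,q+\tfrac7{360}K^2\xi,\\ \dot\xi&=\bigl(\tfrac12R+\tfrac13R_{;q}+\tfrac18R_{;qq}\bigr)(\xi,q)\,\xi+\tfrac1{24}R(K\xi,q)\xi .\end{aligned}\tag{13}$$

Define the double exponential $h$ by $z+h(v,\xi)=(z+v)+\tau_v\xi$. Let $h_+$ and $h_-$ be its even and odd parts in $\xi$.

**Lemma 1.**
$$\begin{aligned}h_+(u_2,u_1)={}&u_2+\tfrac13\Omega u_1+\tfrac1{24}(5\Omega_2u_1+\Omega_1u_2)+O_5,\\
h_-(u_2,u_1)={}&u_1+\tfrac16\Omega u_2+\tfrac1{12}(\Omega_1u_1+\Omega_2u_2)+\tfrac1{120}\bigl(3\Omega_{22}u_2+\Omega_{11}u_2+7\Omega_{12}u_1\bigr)\\&+\tfrac1{360}\bigl(7[222]+7[211]+41[121]-16[112]\bigr)+O_6.\end{aligned}$$

*Proof.* Solve (13) degree by degree with $q(0)=u_2$ and $\xi(0)=u_1$. Then $q(t)=h(u_2,tu_1)$, so $h_+$ and $h_-$ collect the even and odd powers of $t$.

In degree one, $\xi=u_1$ and $q=\ell:=u_2+tu_1$. Note that $R(u_1,\ell)=\Omega$ is independent of $t$. There are no quadratic terms, and integration gives
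$$\xi^{(3)}=\tfrac t2\Omega u_1,\qquad q^{(3)}=\tfrac t6\Omega u_2+\tfrac{t^2}3\Omega u_1,$$
$$\xi^{(4)}=\tfrac t3\Omega_2u_1+\tfrac{t^2}6\Omega_1u_1,\qquad q^{(4)}=\tfrac t{12}\Omega_2u_2+\tfrac{t^2}{24}(5\Omega_2u_1+\Omega_1u_2)+\tfrac{t^3}{12}\Omega_1u_1 .$$

In degree five we use the first Bianchi identity and the Ricci identity, in the forms
$$\Omega^2u_1=[121]-[112],\qquad(\Omega_{21}-\Omega_{12})u_1=[211]-[121].\tag{14}$$
Let $W=R(\xi^{(3)},\ell)+R(u_1,q^{(3)})$ be the quartic part of $R(\xi,q)$. By (13), $\dot q^{(5)}$ is the sum of the four terms below, the first two of which make up $\xi^{(5)}$. The entries are $720$ times their coefficients of $t^2$.

| term | $\Omega_{11}u_2$ | $(\Omega_{12}+\Omega_{21})u_1$ | $[121]$ | $[112]$ | $[211]$ |
|---|---|---|---|---|---|
| $\int_0^t\bigl(\frac18\Omega_{\ell\ell}u_1+\frac1{24}[\ell\ell1]\bigr)$ | 0 | 45 | 15 | 0 | 15 |
| $\frac12\int_0^t\bigl(Wu_1+\Omega\xi^{(3)}\bigr)$ | 0 | 0 | 180 | −90 | −30 |
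| $\frac1{40}\Omega_{\ell\ell}\ell+\frac7{360}[\ell\ell\ell]$ | 18 | 18 | 14 | 14 | 14 |
| $\frac16\bigl(W\ell+\Omega q^{(3)}\bigr)$ | 0 | 0 | 100 | −20 | −20 |

Add the rows and eliminate $\Omega_{21}$ by (14). The result is
$$18\,\Omega_{11}u_2+126\,\Omega_{12}u_1+246[121]-96[112]+42[211].$$
Dividing by $3\cdot720$ gives the coefficient of $t^3$ in $q^{(5)}$. The coefficient of $t$ is $\dot q^{(5)}(0)=\frac1{40}\Omega_{22}u_2+\frac7{360}[222]$. The coefficient of $t^5$ vanishes because $h(0,u_1)=u_1$. ∎

### Closing the triangle

The relations (4) say that $h(v_1,u_2)=h(v_2,u_1)=\tilde w$, $h(v_1,-u_2)=-w$ and $h(v_2,-u_1)=w$. Equivalently,
$$\tfrac12(\tilde w-w)=h_-(v_2,u_1)=h_+(v_1,u_2),\qquad \tfrac12(\tilde w+w)=h_-(v_1,u_2)=h_+(v_2,u_1).\tag{15}$$
By symmetry $v_2=v_1^*$. By Lemma 1, $v_i=u_i+O_3$, so modulo $O_5$ we may replace $v_i$ by $u_i$ in all nonlinear terms. The first equation becomes
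$$u_1+\tfrac16\Omega u_2+\tfrac1{12}(\Omega_1u_1+\Omega_2u_2)=v_1-\tfrac13\Omega u_2-\tfrac1{24}(5\Omega_1u_2+\Omega_2u_1)+O_5,$$
which is (7).

Put $\theta=h_-(v_2,u_1)-u_1$. Then (15) gives $\rho=\theta^*-\theta$. Modulo $O_6$, the correction $v_2-u_2=-\frac12\Omega u_1+O_4$ affects only the cubic term $\frac16R(u_1,v_2)v_2$ of $h_-$. It adds
$$\tfrac1{12}\bigl([112]-\Omega^2u_1\bigr)=\tfrac1{360}\bigl(60[112]-30[121]\bigr)$$
to the expression in Lemma 1. This proves (8).

## 5. The amplitude: proof of (9)

For any geodesic segment $xy$ with midpoint $z$, define
$$\phi(x,y)=\frac12\log\frac{\Delta(x,y)}{\Delta(z,x)\,\Delta(z,y)}.$$
The function $e^{-2\phi}$ occurs as a Jacobian in [KO, §3].

**Lemma 2.** $\ \log\Lambda=\phi(x,\tilde z)+\phi(\tilde z,y)-\phi(x,y)+\frac14\operatorname{tr}(K_{12}K_{21})+O_5$.

*Proof.* The chain rule and the definition of $\Delta$ give
$$\det\partial_\xi h(v,\xi)=\frac{\Delta(z,z+h)}{\Delta(z+v,z+h)}.$$
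The product of these determinants at the four points $(v_1,\pm u_2)$, $(v_2,\pm u_1)$ is therefore
$$\Pi=\frac{\Delta(z,x)\,\Delta(z,y)\,\Delta(z,\tilde z)^2}{\Delta(z_1,x)\,\Delta(z_1,\tilde z)\,\Delta(z_2,y)\,\Delta(z_2,\tilde z)}.$$
Comparing with the definition of $\Lambda$, we obtain the exact identity
$$\Lambda=e^{\phi(x,\tilde z)+\phi(\tilde z,y)-\phi(x,y)}\;\mathcal J\,\Pi^{-1/2}.$$

It remains to compute $\mathcal J\,\Pi^{-1/2}$. Put $H_1=(\partial_\xi h_-)(v_2,u_1)$ and $H_2=H_1^*$. These matrices will cancel, and we need only that they are $1+O_2$. The Bianchi identity reads $\Omega=K_{21}-K_{12}$, so
$$N_1:=\partial_{u_1}\bigl(R(u_2,u_1)u_1\bigr)=K_{12}-2K_{21},\qquad N_2:=N_1^*=K_{21}-2K_{12}.$$
The cubic terms in Lemma 1 and (7) give, modulo $O_3$,
$$(\partial_vh_-)(v_2,u_1)=\tfrac16N_2,\qquad(\partial_\xi h_+)(v_2,u_1)=-\tfrac13N_1,\qquad\partial_{u_1}v_2=\tfrac12N_1 .$$

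By (15), $\mathcal J$ is the Jacobian of $u\mapsto\bigl(h_-(v_2,u_1),h_-(v_1,u_2)\bigr)$. Thus
$$\mathcal J=\det\begin{pmatrix}H_1+\frac1{12}N_2N_1+O_5&\frac16N_2+O_3\\[2pt] \frac16N_1+O_3&H_2+\frac1{12}N_1N_2+O_5\end{pmatrix},$$
and taking a Schur complement gives
$$\log\mathcal J=\log\det(H_1H_2)+\bigl(\tfrac16-\tfrac1{36}\bigr)\operatorname{tr}(N_1N_2)+O_5 .$$
On the other hand, $(\partial_\xi h)(v_2,\pm u_1)=H_1\pm(\partial_\xi h_+)(v_2,u_1)$, and likewise with $1$ and $2$ exchanged. Since $\det(H+E)\det(H-E)=(\det H)^2\det\bigl(1-(H^{-1}E)^2\bigr)$,
$$\tfrac12\log\Pi=\log\det(H_1H_2)-\tfrac1{18}\operatorname{tr}(N_1^2+N_2^2)+O_5 .$$
Subtracting,
$$\log\bigl(\mathcal J\,\Pi^{-1/2}\bigr)=\tfrac1{36}\operatorname{tr}\bigl((2N_1+N_2)(N_1+2N_2)\bigr)+O_5 .$$
The two factors are $-3K_{21}$ and $-3K_{12}$. ∎

We now expand $\phi$. Since $\Delta(z,z+q)=1/\det S_q$, formula (12) gives
$$\log\Delta(z,z+q)=\operatorname{tr}\bigl(\tfrac16K+\tfrac1{12}K'+\tfrac1{40}K''+\tfrac1{180}K^2\bigr)+O(|q|^5).$$
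Apply this at the base point $z-q$ to the vector $2\tau_{-q}q$, and expand the curvature about $z$. Modulo $O(|q|^5)$,
$$\log\Delta(z-q,z+q)=\operatorname{tr}\bigl(\tfrac46(K-K'+\tfrac12K'')+\tfrac8{12}(K'-K'')+\tfrac{16}{40}K''+\tfrac{16}{180}K^2\bigr).$$
Therefore
$$\phi(z-q,z+q)=\tfrac16r_{qq}+Q(q)+O(|q|^5).$$

Use this formula at the three midpoints, with $v_i=u_i+O_3$ and $w=u_2-u_1-\frac16\Omega(u_1+u_2)+O_4$. Modulo $O_5$ we get
$$\phi(x,\tilde z)=\tfrac16\bigl(r_{22}+r_{22;1}+\tfrac12r_{22;11}\bigr)+Q(u_2),\qquad\phi(\tilde z,y)=\phi(x,\tilde z)^*,$$
$$\phi(x,y)=\tfrac16(r_{11}-2r_{12}+r_{22})-\tfrac1{18}\operatorname{Ric}\bigl(u_2-u_1,\Omega(u_1+u_2)\bigr)+Q(u_2-u_1).$$
Lemma 2 now gives (9). This completes the proof of the theorem. ∎

## 6. The coefficients through $\hbar^4$

Only a change of notation remains. Taylor's formula along geodesics reads $a(z+v,\tau_vp)\sim e^{v\cdot D^a}a$, where monomials in $D^a$ denote symmetrized horizontal derivatives of $a$. Define $D^b$ likewise. By (10) and (11),
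$$a\star b\sim\exp\Bigl(\sum_{n\ge1}\hbar^nB_n\Bigr)(a,b),\qquad B_n=(\log\Lambda)^{(n)}+v_1^{(n)}\!\cdot D^a+v_2^{(n)}\!\cdot D^b+2ip\cdot\rho^{(n+1)} .$$
Here $u_1$ stands for $\frac i2\partial_p$ acting on $b$, and $u_2$ for $-\frac i2\partial_p$ acting on $a$. The $B_n$ multiply as commuting polynomials: derivatives never act on the curvature or on the explicit $p$. Hence the coefficients of $\hbar^0,\dots,\hbar^4$ are
$$1,\qquad B_1,\qquad B_2+\tfrac12B_1^2,\qquad B_3+B_1B_2+\tfrac16B_1^3,\qquad B_4+B_1B_3+\tfrac12B_2^2+\tfrac12B_1^2B_2+\tfrac1{24}B_1^4 .$$

As in [DLS], let lower indices on $a,b$ denote horizontal derivatives and upper indices $p$-derivatives. Let $R(\partial_\beta,\partial_\gamma)\partial_\alpha=R^\mu{}_{\alpha\beta\gamma}\partial_\mu$. Then (7)–(9) read $B_n(a,b)=C_n(a,b)+(-1)^nC_n(b,a)$, where
$$\begin{aligned}
C_1={}&\tfrac i2a_\alpha b^\alpha,\\
C_2={}&\tfrac1{24}R_{\alpha\beta}a^\alpha b^\beta-\tfrac1{24}p_\mu R^\mu{}_{\alpha\beta\gamma}a^{\alpha\gamma}b^\beta,\\
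C_3={}&-\tfrac i{16}R^\mu{}_{\alpha\beta\gamma}a_\mu^{\alpha\gamma}b^\beta-\tfrac i{48}R_{\alpha\beta;\gamma}a^{\alpha\beta}b^\gamma+\tfrac i{48}p_\mu R^\mu{}_{\alpha\beta\gamma;\delta}a^{\alpha\gamma\delta}b^\beta,\\
C_4={}&-\tfrac1{384}R^\mu{}_{\alpha\beta\gamma;\delta}\bigl(2a_\mu^{\alpha\gamma\delta}b^\beta+a_\mu^{\beta\delta}b^{\alpha\gamma}-5a_\mu^{\alpha\gamma}b^{\beta\delta}-2a_\mu^\beta b^{\alpha\gamma\delta}\bigr)\\
&-\tfrac1{1920}R_{\alpha\beta;\gamma\delta}\bigl(a^{\alpha\beta\gamma}b^\delta+a^{\alpha\beta\delta}b^\gamma+2a^{\alpha\gamma\delta}b^\beta+2a^{\alpha\gamma}b^{\beta\delta}-9a^{\alpha\beta}b^{\gamma\delta}\bigr)\\
&-\tfrac1{288}R_{\mu\delta}R^\mu{}_{\alpha\beta\gamma}\bigl(a^{\alpha\gamma\delta}b^\beta+a^{\alpha\gamma}b^{\beta\delta}\bigr)\\
&-\tfrac1{5760}R^\mu{}_\alpha{}^\nu{}_\beta R_{\mu\gamma\nu\delta}\bigl(56a^{\beta\gamma\delta}b^\alpha+14a^{\alpha\beta}b^{\gamma\delta}+14a^{\alpha\delta}b^{\beta\gamma}-31a^{\alpha\gamma}b^{\beta\delta}\bigr)\\
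&+\tfrac1{1920}p_\mu R^\mu{}_{\alpha\beta\gamma;\delta\epsilon}\bigl(3a^{\alpha\gamma\delta\epsilon}b^\beta+a^{\alpha\gamma}b^{\beta\delta\epsilon}-7a^{\beta\epsilon}b^{\alpha\gamma\delta}\bigr)\\
&+\tfrac1{5760}p_\mu R^\mu{}_{\alpha\nu\beta}R^\nu{}_{\gamma\delta\epsilon}\bigl(7a^{\alpha\beta\gamma\epsilon}b^\delta+7a^{\gamma\epsilon}b^{\alpha\beta\delta}-11a^{\beta\delta}b^{\alpha\gamma\epsilon}-44a^{\alpha\delta}b^{\beta\gamma\epsilon}\bigr).
\end{aligned}$$

This agrees with §3.9 of the arXiv text of [DLS], subject to two corrections.

- In $(a\star b)_3$, the line with prefactor $R^\beta{}_{\alpha_1\alpha_2\alpha_3}p_\beta$ is printed there with the opposite sign. That line is the $p$-dependent part of $B_1B_2$, so orders one and two force its sign. For example, $a^{\alpha_1\alpha_3\alpha_4}b^{\alpha_2}_{\alpha_4}$ has coefficient $(-\frac i2)(-\frac1{24})=+\frac i{48}$.
- In $(a\star b)_4$, the lower index pairs $\beta\alpha_4$ must be read as symmetrized, since horizontal derivatives do not commute.
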